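\documentclass[aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm,braket,hyperref}

\begin{document}

\title{Loss-Tolerant Quantum Computation with Continuous-Variable Hypergraph States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous-variable hypergraph states move the nonlinearity needed for measurement based quantum computation out of the detectors and into the state. The argument for their universality has so far assumed infinite squeezing and perfect homodyne detection. We remove both assumptions. For every transmissivity $\eta>2-\sqrt2\approx0.586$ we construct a periodic, finitely squeezed hypergraph state, with weighted edges of order two and three, that is universal when every mode suffers loss $1-\eta$ and is then measured in $q$ or $p$. The squeezing, degree and weights do not grow with the length of the computation. For $\eta\ge0.716$ all inputs can be vacuum. No supply of grid states and no photon counting is needed. The main tool is a ring of 3-edges that turns many lossy homodyne measurements into an almost noiseless choice between two complementary ones. No state offers such a choice when $\eta\le1/2$.
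\end{abstract}

\maketitle

\section{Introduction}

Measurement based quantum computation (MBQC) with continuous variables (CV) is attractive because both cluster states and homodyne detectors are Gaussian devices~\cite{menicucci06,gu09}. For the same reason the two together can be simulated classically~\cite{bartlett02}, and the noise due to finite squeezing accumulates along the cluster~\cite{ohliger10}. The usual remedy is a supply of Gottesman-Kitaev-Preskill (GKP) states~\cite{gkp}, which provides both fault tolerance~\cite{menicucci14} and universality~\cite{baragiola19}. Given such a supply, a threshold theorem holds for sufficiently weak noise of a general kind, including loss~\cite{matsuura24}, and thresholds have been estimated numerically for particular architectures~\cite{fukui19,larsen21}. Other proposals take cubic phase states or gates as the nonlinear resource~\cite{gu09,houhou18,budinger22}, or combine non-Gaussian states with photon counting~\cite{ohliger12}.

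For qubits the corresponding picture is more complete. There are hypergraph states that are universal under Pauli measurements~\cite{miller16}, even under $X$ and $Z$ alone~\cite{takeuchi19}. Tree-shaped graph states tolerate any loss rate below one half~\cite{varnava06}, which is the limit for a fixed resource state~\cite{nickerson18}. That tolerance relies on detectors that report each loss. A homodyne detector gives no such report, since loss merely adds Gaussian noise to its output. At transmissivity $1/2$ all homodyne measurements become jointly measurable~\cite{rahimi20}. It is natural to ask how closely a homodyne-based computer can approach this point.

CV hypergraph states were introduced by Moore~\cite{moore19}, who showed that Gaussian measurements on a lattice of 3-edges can generate a new 3-edge and implement the cubic phase gate. This makes the lattice a candidate for universal computation. The derivation uses momentum eigenstates and ideal detectors, and it is noted there that the random squeezing produced as a by-product may be harmful at finite energy. Later work has treated graphical rules~\cite{vandre24}, nonlinear nullifiers~\cite{ravikumar25} and verification~\cite{wang26}. We know of no published proof that a finitely squeezed hypergraph state supports computations of unbounded length, even without loss.

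Here we prove that hypergraph states of order three do so with up to $41\%$ loss on every mode, using only measurements of $q$ and $p$. Order three is the least possible, since lower orders give Gaussian states. Our Theorem reproduces MBQC on any qubit graph state of bounded degree with an arbitrarily small local fault rate. Universality follows as a corollary.

\section{CV Hypergraph States with Loss}

Take $[q,p]=i$, so that the vacuum has variance $1/2$. A hypergraph with edge weights $c_e\in\mathbb R$ defines the state
\begin{equation}
\ket{H}=\prod_{e}\exp\Big(ic_e\prod_{j\in e}q_j\Big)\bigotimes_j\ket{\phi_j},
\end{equation}
where each $\phi_j$ is a real, centred Gaussian wavefunction. A vertex that lies in only one edge is called a \emph{leaf}. Leaves have position variance $w$ and all other vertices have position variance $u$. The states of Ref.~\cite{moore19} correspond to $c_e=1$ and $u,w\to\infty$. All the gates commute, so we may apply them in any convenient order.

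After $\ket H$ is prepared, every mode passes through a loss channel of transmissivity $\eta$, which includes the detector efficiency. It is then measured in $q$ or $p$, and the choice may depend on earlier results. Dividing the result by $\sqrt\eta$ gives that of an ideal measurement plus independent Gaussian noise of variance
\begin{equation}
\sigma^2=\frac{1-\eta}{2\eta}.\label{noise}
\end{equation}
Noise can always be added by hand, so we assume $\sigma>0$. Results are treated as real numbers. Our construction works whenever
\begin{equation}
\Gamma:=\frac{1+u/\sigma^2}{(1+8u\sigma^2)(1+4w\sigma^2)^2}>1.\label{Gamma}
\end{equation}

\subsection{Rings, Switches and Heralds}

A \emph{ring} consists of an odd number $N\ge3$ of core modes, with positions $y=(y_1,\dots,y_N)$, and $N$ leaves. The $j$th leaf shares a 3-edge of weight $\lambda$ with cores $j$ and $j+1$, counted modulo $N$. Measuring $p$ on the leaves therefore measures the products
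\begin{equation}
Q_j(y)=y_jy_{j+1}.
\end{equation}
These determine $y$ up to an overall sign. For large $\lambda$ the cores are left in a cat-like state with peaks at two points $\pm a$. This is a multimode version of making cat states by measuring $q^2$~\cite{yanagimoto23}.

The following heuristic explains the threshold. A lossy measurement of the core positions mistakes the sign with probability about $e^{-|a|^2/2\sigma^2}$. A lossy measurement of the core momenta shows fringes of visibility $e^{-2\sigma^2|a|^2}$, which carry information of order $e^{-4\sigma^2|a|^2}$ about a momentum kick. If $8\sigma^4<1$, a large cat is thus a weak sensor whose back-action can be undone with an error far smaller still. Lemma 1 in the Appendix makes this precise.

From rings we build two devices, each attached by 2-edges to a mode called a \emph{port}. A \emph{switch} (Lemma 2) offers a choice between measuring
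\begin{equation}
q+r^q\qquad\text{and}\qquad p+r^0+r^p\label{switch}
\end{equation}
on its port. Here $r^0$ is the port's own detector noise, of variance $\sigma^2$. The errors $r^q$ and $r^p$ are independent of the port's state and can be made as small as we like. A \emph{herald} (Lemma 3) prepares its port in any prescribed pure state, to any accuracy, with some positive probability. We shall use switches both to discard ports whose heralds have failed and to measure the ports that remain.

\section{Universality with Lossy Detectors}

Fix a finite set $\mathcal S$ of pure qubit states. A \emph{pattern} on a graph $G$ assigns an input $\psi_i\in\mathcal S$ to each vertex $i$, applies the qubit $CZ$ gate along each edge, and measures the vertices adaptively in the $X$ or $Z$ basis. In an \emph{$\epsilon$-noisy run} of the pattern, each vertex is independently \emph{bad} with probability at most $\epsilon$. A bad vertex may have a wrong input, and it may flip its own result and those of its neighbours. These faults are determined by hidden classical variables and the chosen bases, and there are no other faults.

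\textbf{Theorem}: \textit{Suppose $\Gamma>1$. For every $\epsilon\in(0,1)$, degree bound $\Delta$ and finite set $\mathcal S$, there are a weight $J$ and a finite hypergraph, the cell, with edges of order two and three, that have the following property. Let $G$ be any graph of degree at most $\Delta$. Place a cell at each vertex, and join all ports of adjacent cells by 2-edges of weight $J$. Then lossy measurements of $q$ and $p$ on this hypergraph state produce an $\epsilon$-noisy run of any pattern on $G$.}

\textit{Proof}: Put $\gamma=\epsilon/5$ and $\delta=1/(4\Delta+8)$. Choose $b>0$ so small that $\Pr(|r^0|>\pi\delta/b)\le\gamma$, and set $J=\pi/b^2$.

\emph{The qubit in a port.} Let $\lfloor\cdot\rceil$ denote the nearest integer, and define
\begin{align}
Z&=(-1)^{\lfloor q/b\rceil},&\xi&=q/b-\lfloor q/b\rceil,\\
X&=(-1)^{\lfloor bp/\pi\rceil},&\zeta&=bp/\pi-\lfloor bp/\pi\rceil.
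\end{align}
The unitaries $e^{i\pi q/b}=e^{i\pi\xi}Z$ and $e^{ibp}=e^{i\pi\zeta}X$ anticommute, and their squares commute with both of them. Hence $X$ and $Z$ are Pauli operators, and $\xi,\zeta$ commute with them and with each other. This is the GKP subsystem decomposition~\cite{pantaleoni20,shaw24},
\begin{equation}
L^2(\mathbb R)\cong\mathbb C^2\otimes L^2\big([-\tfrac12,\tfrac12)^2\big),
\end{equation}
in which $\xi$ and $\zeta$ are the coordinates of the second factor. As in Ref.~\cite{matsuura24}, fix a normalised function $\chi(\xi,\zeta)$ supported in a small square, here $[-\delta,\delta]^2$.

\emph{The cell.} A cell has $M$ ports, each with its own herald and its own switch. By Lemma 3, one herald design serves for all the targets $\psi\otimes\chi$ and $\psi^\perp\otimes\chi$ with $\psi\in\mathcal S$, where $\psi^\perp$ is orthogonal to $\psi$.

The heralds are measured first. At vertex $i$ we aim for $\psi_i\otimes\chi$ with probability $1-\gamma$, and for $\psi_i^\perp\otimes\chi$ otherwise. This deliberate error will make all preparation faults stochastic. We select the first port whose herald signals the chosen target, or the first port of the cell if none does.

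The switch gates and the edges between cells do not touch the herald modes, so we may regard them as applied afterwards. Let $\rho_i$ be the state of the selected port before these gates, averaged over the target and the herald results. The selected ports are jointly in the state $\bigotimes_i\rho_i$. Taking the herald accurate enough, and then $M$ large enough, ensures that
\begin{equation}
\big\|\rho_i-\alpha_i\otimes\ket\chi\!\bra\chi\big\|_1\le\gamma^2,\label{close}
\end{equation}
where $\alpha_i=(1-2\gamma)\ket{\psi_i}\!\bra{\psi_i}+\gamma\openone$.

The switches are chosen last. By Lemma 2 we can arrange that, with probability at least $1-\gamma$, all $M$ errors $r^q$ in a cell and the error $r^p$ of its selected port obey
\begin{equation}
|r^q|\le\delta b/M,\qquad|r^p|\le\pi\delta/b.\label{small}
\end{equation}

\emph{The measurements.} Next, every unselected port is measured in $q$ through its switch. A port found at position $x$ shifts the momentum of the selected port in each adjacent cell by $Jx$. We subtract the measured value of this shift from any later momentum result. The position $x$ then cancels, and only the error $-Jr^q$ remains. Write $R_j$ for the sum of the errors $r^q$ over the unselected ports of cell $j$.

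When the pattern calls for $Z$ at vertex $i$, we measure $q$ on the selected port through its switch, divide by $b$, and report the parity of the nearest integer. When it calls for $X$, we do the same with the corrected value of $p$ multiplied by $b/\pi$. Later choices depend only on the reported bits.

\emph{Reduction to qubits.} The selected ports are coupled by $U=\prod_{ij\in G}e^{iJq_iq_j}$. Since $Jb=\pi/b$,
\begin{align}
U^\dagger e^{i\pi q_i/b}U&=e^{i\pi\xi_i}Z_i,\\
U^\dagger e^{ibp_i}U&=e^{i\pi(\zeta_i+\sum_{j\sim i}\xi_j)}X_i\prod_{j\sim i}Z_j.
\end{align}
Every reported bit is a function of one of these operators and of the independent errors. Both operators commute with all the $\xi_j$ and $\zeta_j$. We may therefore suppose these variables measured on $\bigotimes_i\rho_i$ at the start, without changing any statistics.

Now $Z_i$ and $X_i\prod_{j\sim i}Z_j$ are exactly the observables measured by the qubit pattern, pulled back through its $CZ$ gates. So the experiment is that pattern, with the result at $i$ flipped when the nearest integer to
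\begin{equation}
\xi_i+\frac{r^q_i}{b}\quad\text{or}\quad\zeta_i+\frac b\pi(r^0_i+r^p_i)+\sum_{j\sim i}\Big(\xi_j-\frac{R_j}{b}\Big)\label{flip}
\end{equation}
is odd, for a $Z$ or an $X$ measurement respectively.

\emph{The fault rate.} Let $\rho_i(\xi,\zeta)$ be the unnormalised qubit state left by measuring $(\xi,\zeta)$. Measurement contracts the trace norm, so Eq.~(\ref{close}) gives
\begin{equation}
\int d\xi\,d\zeta\,\big\|\rho_i(\xi,\zeta)-|\chi(\xi,\zeta)|^2\alpha_i\big\|_1\le\gamma^2.
\end{equation}
Let $\Omega$ be the set on which the integrand is less than $\gamma|\chi|^2$. It lies in $[-\delta,\delta]^2$, and $\int_\Omega|\chi|^2\ge1-\gamma$ by Markov's inequality. On $\Omega$,
\begin{equation}
\rho_i(\xi,\zeta)\ge(1-2\gamma)|\chi(\xi,\zeta)|^2\ket{\psi_i}\!\bra{\psi_i}.
\end{equation}
The measured state is thus a mixture in which, with probability at least $1-3\gamma$, the qubit is exactly $\psi_i$ and $|\xi_i|,|\zeta_i|\le\delta$.

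Call vertex $i$ good if this component occurs, Eq.~(\ref{small}) holds in its cell, and $|r_i^0|\le\pi\delta/b$. These events are independent between vertices, and a vertex fails to be good with probability at most $5\gamma=\epsilon$. If $i$ and its neighbours are all good, both expressions in Eq.~(\ref{flip}) have modulus at most $(2\Delta+3)\delta<1/2$, and no flip occurs. \qed

To pass to computations of arbitrary length we use the threshold theorem for qubit cluster states in the following form. There is a constant $p_0>0$ such that the output of any circuit of $S$ Clifford and $T$ gates can be sampled, to total variation distance $\epsilon'$, from a square-lattice cluster state of $\mathrm{poly}(S,\log(1/\epsilon'))$ qubits. The measurements are adaptive and are drawn from $Z$ and
\begin{equation}
X_k=X\cos(k\pi/4)+Y\sin(k\pi/4),\quad k\in\mathbb Z.
\end{equation}
Each site may be independently faulty with probability $p_0$, and faulty sites may be prepared and measured arbitrarily. This is the reduction of Refs.~\cite{nielsen05,aliferis06} applied to a fault-tolerant nearest-neighbour circuit on a line~\cite{aharonov08}. The types of the faults may be correlated~\cite{agp06}.

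\textbf{Corollary}: \textit{If $\Gamma>1$, there is a doubly periodic hypergraph state on which lossy measurements of $q$ and $p$ sample the output of any such circuit, to distance $\epsilon'$, using $\mathrm{poly}(S,\log(1/\epsilon'))$ modes. In particular this holds:}

\textit{(a) for every $\eta>2-\sqrt2$, with finitely position-squeezed leaves and vacuum on all other modes;}

\textit{(b) for every $\eta\ge0.716$, with vacuum on all modes;}

\textit{(c) for any fixed momentum squeezing common to all modes, if $\eta$ is close enough to one.}

\textit{Proof}: Let $G$ be the square lattice with two paths of the form $i-j-t$ hanging from each site $i$, so that $\Delta=6$. Give $i$ and $j$ the input $\ket+$. Give $t$ the input $P(\theta)\ket+$, where $P(\theta)=\mathrm{diag}(1,e^{i\theta})$, with $\theta=\pi/4$ on one path and $\theta=\pi/2$ on the other.

Measuring $j$ in $Z$ removes the path and leaves a known power of $Z$ on $i$. Measuring $j$ in $X$ with result $s$ instead forces the bit values of $t$ and $i$ to differ by $s$. An $X$ measurement of $t$ with result $s'$ then applies $Z^{s'}P((-1)^s\theta)$ to $i$, up to a phase.

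Suppose we wish to apply $P(-k\pi/4)$ to $i$. We use the first path if $k$ is odd and remove it otherwise. The rotation still needed is then a known multiple of $\pi/2$. We use the second path if this multiple is odd and remove it otherwise. What remains is a known power of $Z$. Measuring $i$ in $X$, and relabelling the result, therefore measures $X_k$. Hence patterns on $G$ implement all the measurements required by the threshold theorem.

In an $\epsilon$-noisy run, site $i$ is faulty only if one of nine vertices is bad: $i$ itself, its four lattice neighbours, or the four vertices on its paths. These events have probability at most $9\epsilon$ and a finite range of dependence. By Ref.~\cite{lss97}, they are stochastically dominated by independent events of probability $p_0$ once $\epsilon$ is below a constant. A fault may act trivially, so the threshold theorem applies. The cell given by our Theorem for this $\epsilon$ is independent of $S$ and $\epsilon'$.

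Finally, for $u=1/2$ and $w\to0$ the condition $\Gamma>1$ becomes $8\sigma^4<1$, which is $\eta>2-\sqrt2$. This gives (a). For $u=w=1/2$ it becomes
\begin{equation}
(1-\eta)(2-\eta)<\eta^3,
\end{equation}
which holds for $\eta\ge0.716$ and gives (b). For fixed $u=w$ we have $\Gamma\to\infty$ as $\sigma\to0$, which gives (c). \qed

Equation~(\ref{Gamma}) also quantifies the exchange of squeezing for loss. With $u=1/2$, leaves squeezed by $3.5$~dB suffice at $\eta=2/3$, and $13$~dB suffices at $\eta=0.6$.

Little room is left for improvement. Heterodyne detection estimates every quadrature with added variance $1/2$. For $\eta\le1/2$, all lossy homodyne results can therefore be generated from one fixed set of heterodyne results~\cite{rahimi20}. These form a local hidden variable for any protocol in which, as above, the basis requested at a site affects only the measurements made at that site. Yet measuring $X_{\pm1}$ on one half of the two-qubit graph state, and $Z$ or $Y$ on the other, gives the CHSH value $2\sqrt2$. By the path construction, an $\epsilon$-noisy run gives $2\sqrt2-O(\epsilon)$. So for $\eta\le1/2$ and small $\epsilon$, no state of any kind admits such a protocol. The critical transmissivity for the task in the Theorem lies between $1/2$ and $2-\sqrt2$.

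\section{Conclusion}

We have shown that a fixed hypergraph state of order three, with bounded energy per mode, is universal under measurements of $q$ and $p$ at any transmissivity above $2-\sqrt2$. The same rings of 3-edges create the encoded qubits and repair the detectors. Above $\eta=0.716$ they do so starting from vacuum alone. For comparison, the standard achievable rate for quantum communication through the noise in Eq.~(\ref{noise}), with arbitrary encoders and decoders, vanishes at $\sigma^2=1/e$~\cite{holevo01,harrington01}. This corresponds to $\eta\approx0.576$, within $0.01$ of our value.

The result is one of principle. The entangling gates are assumed ideal, and loss acts after them. The cell is of constant size, but we have not estimated that constant and expect it to be very large. We also use weighted 2-edges alongside the 3-edges, so the particular unweighted lattice of Ref.~\cite{moore19} is not covered. It remains open whether that lattice tolerates finite squeezing, and whether better probes than rings can close the gap to $\eta=1/2$.

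\appendix

\section{Shaping Hypergraph States with Lossy Detectors}

Lemma 1 analyses a single ring, Lemma 2 builds the switch, and Lemma 3 builds the herald. Let $g_c$ denote the centred Gaussian density with variance $c$ in each coordinate. The cores start in the state $\phi(y)=\sqrt{g_u(y)}$. Put $\nu=\sigma^2+1/(4w)$.

Leaves are always measured in $p$. A leaf coupled to a function $f$ of other positions has its momentum wavefunction $\sqrt{g_{1/4w}}$ shifted by $f$. Completing the square and adding detector noise shows that the result $m$ multiplies the position-basis density matrix of the other modes by
\begin{equation}
g_\nu\big(m-\tfrac12(f+f')\big)\,e^{-w|f-f'|^2/2}.\label{leaf}
\end{equation}
Here $f$ and $f'$ are evaluated at the two arguments of the density matrix. For the $N$ leaves of a ring, $f=\lambda Q(y)$, and we write $K_m(y,y')$ for this factor.

There are two ways to measure the cores. Lossy position measurements give $\tilde y$, and we define the residual variance
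\begin{equation}
V=\mathbb E\big(y_1-\mathbb E[y_1|m,\tilde y]\big)^2.
\end{equation}
Lossy momentum measurements give $k\in\mathbb R^N$. For a statistic $T(m,k)$ of mean zero, we define
\begin{equation}
\mu=\mathbb E\,\partial_{k_1}T,\qquad F=\mu^2/\mathbb ET^2.
\end{equation}
The number $F$ measures the sensitivity of $T$ to a shift of $k_1$. A similar comparison of sensitivity with conditional variance underlies metrological tests of steering~\cite{yadin21,lopetegui22}.

\textbf{Lemma 1}: \textit{If $\Gamma>1$, then $F/V$ can be made arbitrarily large by a choice of $N$, $\lambda$ and $T$, where $T$ and its first two derivatives in $k_1$ are bounded.}

\textit{Proof}: Let $A=\{a:a_1>0,\ \prod_ja_j\ne0\}$. Since $N$ is odd, $Q$ maps $A$ diffeomorphically onto $\{Q:\prod_jQ_j>0\}$, with inverse
\begin{equation}
a_1^2=\frac{Q_1Q_3\cdots Q_N}{Q_2Q_4\cdots Q_{N-1}},\qquad a_{j+1}=\frac{Q_j}{a_j}.\label{inverse}
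\end{equation}
Define $a=a(m)\in A$ by $m=\lambda Q(a)$, and put $a=0$ if there is no solution. The leaf results are distributed as $\lambda Q(y)$ plus noise of variance $\nu$, where $y$ has density $g_u$. Thus $a\to\mathrm{sgn}(y_1)\,y$ almost surely as $\lambda\to\infty$. We shall need the Gaussian integral
\begin{equation}
I(c)=\mathbb E\big[y_1^2e^{-c|y|^2}\big]=u(1+2cu)^{-N/2-1}.
\end{equation}

Consider first position measurements. The estimator $a_1\,\mathrm{sgn}(a\cdot\tilde y)$ converges almost surely to $y_1\,\mathrm{sgn}(y\cdot\tilde y)$. Clip it to $[-B,B]$, let $\lambda\to\infty$ and then $B\to\infty$, using dominated convergence each time. The conditional mean does at least as well as any estimator, and $\Pr(y\cdot\tilde y<0\,|\,y)\le\frac12e^{-|y|^2/2\sigma^2}$. Therefore
\begin{equation}
\limsup_{\lambda\to\infty}V\le4\,\mathbb E\big[y_1^2\mathbf 1_{y\cdot\tilde y<0}\big]\le2I(1/2\sigma^2).\label{Vbound}
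\end{equation}

Now consider momentum measurements. On a state $\rho$ of the cores, the mean of $e^{2ia\cdot k}$ is
\begin{equation}
e^{-2\sigma^2|a|^2}\int dz\,\rho(z+a,z-a).
\end{equation}
Given $m$, the unnormalised state is $\phi(y)\phi(y')K_m(y,y')$. Let $L_a$ be the Jacobian matrix of $Q$ at $a$. Then $Q(z\pm a)=Q(a)+Q(z)\pm L_az$, so
\begin{align}
K_m(z+a,z-a)&=g_\nu(\lambda Q(z))\,e^{-2w\lambda^2|L_az|^2},\\
\phi(z+a)\phi(z-a)&=g_u(a)\,e^{-|z|^2/2u}.
\end{align}
Change variables from $m$ to $a$, and from $z$ to $\tilde z=\lambda L_az$. The two Jacobians cancel. For every bounded $h$ with $h(0)=0$ we obtain
\begin{equation}
\mathbb E\big[h(a)e^{2ia\cdot k}\big]=\int_Ada\,h(a)e^{-2\sigma^2|a|^2}g_u(a)\Pi_\lambda(a),\label{char}
\end{equation}
where, with $z=L_a^{-1}\tilde z/\lambda$,
\begin{equation}
\Pi_\lambda(a)=\int d\tilde z\,e^{-|z|^2/2u}g_\nu(\lambda Q(z))\,e^{-2w|\tilde z|^2}.
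\end{equation}
Both $z$ and $\lambda Q(z)$ tend to zero as $\lambda\to\infty$. Hence $\Pi_\lambda(a)$ is positive, is bounded by
\begin{equation}
\Pi=g_\nu(0)\Big(\frac{\pi}{2w}\Big)^{N/2}=(1+4w\sigma^2)^{-N/2},
\end{equation}
and converges to $\Pi$.

Choose
\begin{equation}
T=a_1e^{-2\sigma^2|a|^2}\sin(2a\cdot k),
\end{equation}
which is bounded together with its derivatives in $k_1$. Equation~(\ref{char}) is real for real $h$, so $\mathbb ET=0$. Taking $h=2a_1^2e^{-2\sigma^2|a|^2}$, and noting that $A$ is half of the space up to a null set, gives $\mu\to\Pi I(4\sigma^2)$. Also $\mathbb ET^2\le\mathbb E[a_1^2e^{-4\sigma^2|a|^2}]$, which tends to $I(4\sigma^2)$. Together with Eq.~(\ref{Vbound}),
\begin{equation}
\liminf_{\lambda\to\infty}\frac FV\ge\frac{\Pi^2}{2}\Big(\frac{1+u/\sigma^2}{1+8u\sigma^2}\Big)^{N/2+1}\ge\frac12\Gamma^{N/2}.
\end{equation}
Take $N$ large and then $\lambda$ large. \qed

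The switch reads its port indirectly, as the tree codes of Ref.~\cite{varnava06} do for qubits. The estimator below is the one-step estimator of classical statistics~\cite{vaart98}.

\textbf{Lemma 2}: \textit{Suppose $\Gamma>1$ and $\delta_0>0$. There is a finite hypergraph attached to a port that implements either measurement in Eq.~(\ref{switch}), at the experimenter's choice. The errors are independent of the state of the port and of any system entangled with it. Each of $r^q$ and $r^p$ exceeds $\delta_0$ in modulus with probability at most $\delta_0$.}

\textit{Proof}: Use Lemma 1 to fix a ring with $\sqrt{V/F}<\delta_0^3$. Take $n$ copies of it, labelled by $l$. Join the first core of each copy to the port by a 2-edge of weight $\kappa=(n\sqrt{FV})^{-1/2}$.

To measure $p$, measure all the cores in $q$ and the port in $p$. The core positions commute with every gate, so they act as classical variables. They shift the port momentum by $\kappa\sum_ly_1^{(l)}$. Subtract the conditional mean of this shift given the ring results. The remainder $r^p$ is independent of the port, with mean zero and variance $n\kappa^2V=\sqrt{V/F}$. Chebyshev's inequality gives the claim.

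To measure $q$, measure all the cores in $p$ and ignore the port. Since the coupling is diagonal in the port position, this is equivalent to an ideal position measurement with hidden result $x$, followed by classical sampling. The observed data are $m^{(l)}$ and $k^{(l)}+\kappa x\mathbf e_1$, where the pairs $(m^{(l)},k^{(l)})$ are independent and distributed as in Lemma 1.

Let $\bar k=n^{-1}\sum_lk^{(l)}_1$. Both $\kappa x+\bar k$ and the vectors $k^{(l)}-\bar k\mathbf e_1$ can be computed from the data. Define the estimate $\hat x$ by
\begin{equation}
\kappa\hat x=(\kappa x+\bar k)+\frac1{n\mu}\sum_lT\big(m^{(l)},k^{(l)}-\bar k\mathbf e_1\big).
\end{equation}
The error $r^q=\hat x-x$ does not involve $x$. With $T_l=T(m^{(l)},k^{(l)})$, Taylor's theorem gives
\begin{equation}
\kappa r^q=\frac{\sum_lT_l}{n\mu}+\bar k\Big(1-\frac{\sum_l\partial_{k_1}T_l}{n\mu}\Big)+O(\bar k^2).
\end{equation}
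The ring gates add to the first core's momentum two products of independent centred Gaussians. So $k_1$ has mean zero and finite variance, and the last two terms are $O(1/n)$ in probability. By the central limit theorem, $r^q$ converges in distribution to a centred Gaussian of variance $1/(n\kappa^2F)=\sqrt{V/F}$. The claim follows for large $n$. \qed

The herald uses the ideas of breeding grid states from cat states~\cite{vasconcelos10,weigand18} and of building a state one polynomial factor at a time~\cite{dakna99}. The point to be checked is that loss does not limit the final purity.

\textbf{Lemma 3}: \textit{Let $\sigma,u,w,\delta_0>0$ be arbitrary, and fix finitely many pure single-mode states. There is a finite hypergraph attached to a port, all of whose other modes are measured in $p$, with the following property. For each of the states there is a set of results, of positive probability, that leave the port in that state with fidelity at least $1-\delta_0$.}

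\textit{Proof}: Take a ring with $N=3$. Join its first core to the port by a 2-edge of weight $\omega/t$, where $\omega,t>0$. Join the same core to one extra leaf by a 2-edge of weight one. Fix $z=\beta+i\vartheta\in\mathbb C$ and put $a=(t,t,t)$. Consider the results $m=\lambda Q(a)$ on the ring leaves, $m_0=2\nu\beta/t$ on the extra leaf, and $k=(-\vartheta/t,0,0)$ on the cores. By Eq.~(\ref{leaf}), they multiply the port's density matrix by
\begin{multline}
\Lambda(x,x')\propto\int dy\,dy'\,\phi(y)\phi(y')K_m(y,y')\\
\times g_\nu\big(m_0-\tfrac12(y_1+y_1')\big)e^{-w(y_1-y_1')^2/2}\\
\times e^{-\sigma^2|y-y'|^2/2-ik\cdot(y-y')}e^{i\omega(xy_1-x'y_1')/t}.
\end{multline}

Here $K_m\propto e^{-\lambda^2W}$, where $W(y,y')\ge0$ is continuous and independent of $\lambda$. It vanishes only at the four points $(sa,s'a)$ with $s,s'=\pm1$. It is bounded away from zero outside any neighbourhood of them, because $W\to0$ forces $Q(y),Q(y')\to Q(a)$ and Eq.~(\ref{inverse}) is continuous there. The finite positive measure $\phi(y)\phi(y')K_m\,dy\,dy'$ is invariant under $y\to-y$ and $y'\to-y'$ separately. After normalisation it therefore converges to the uniform measure on the four points as $\lambda\to\infty$.

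The rest of the integrand is bounded and continuous. So, up to a positive constant, $\Lambda$ tends to
\begin{equation}
\sum_{s,s'=\pm1}e^{s(z+i\omega x)+s'(\bar z-i\omega x')}e^{-c_{ss'}t^2},
\end{equation}
where $c_{ss'}=(s+s')^2/8\nu+(w+3\sigma^2)(s-s')^2/2$. As $t\to0$ this tends to $4f(x)\overline{f(x')}$, with
\begin{equation}
f(x)=\cosh(z+i\omega x).
\end{equation}
Each limit holds pointwise, with a bound uniform in $x$ and $x'$. The limiting filter is pure, whatever the loss.

Attach $2d$ such rings to the port, with parameters $z_1,\dots,z_{2d}$. The product of their filters is proportional to
\begin{equation}
e^{-2id\omega x}\prod_{l=1}^{2d}\big(e^{2i\omega x}+e^{-2z_l}\big).
\end{equation}
By the fundamental theorem of algebra this can be any trigonometric polynomial $\sum_{|j|\le d}C_je^{2ij\omega x}$ with $C_dC_{-d}\ne0$, up to a constant. The $z_l$ enter only through the measurement results, so one hypergraph serves for all of them.

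Let $\phi$ now denote the port's Gaussian input. Approximate a target $\Psi$ in $L^2$ by a continuous function $\Psi'$ of compact support. Extend $\Psi'/\phi$ periodically, with period $\pi/\omega$. The extra copies, multiplied by $\phi$, vanish in $L^2$ as $\omega\to0$. The periodic function is a uniform limit of polynomials of the above form. Thus common values of $\omega$ and $d$ bring all the targets within any desired distance of $\phi$ times such a polynomial.

The fidelity of the heralded state with $\Psi$ is
\begin{equation}
\frac{\int dx\,dx'\,\overline{\Psi(x)}\Psi(x')\phi(x)\phi(x')\prod_l\Lambda_l(x,x')}{\int dx\,\phi(x)^2\prod_l\Lambda_l(x,x)}.
\end{equation}
Since $\Psi\phi$ is integrable, dominated convergence shows that it exceeds $1-\delta_0$ for small enough $t$ and then large enough $\lambda$. Numerator and denominator are continuous in the measurement results. The denominator is their probability density, and it is positive at the chosen point. The bound therefore holds on an open set of results of positive probability. \qed

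\end{document}
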